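\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{A short construction of extremal domains at the boundary of a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We give a short proof of the theorem of Lamboley and Sicbaldi on small extremal domains for the first eigenvalue near a nondegenerate critical point of the mean curvature of the boundary of a manifold. The domain and its eigenfunction are encoded by one function on a fixed ball, and one Rellich identity gives both the extremality and the position of the domain. The original theorem also contains an estimate of the deviation from a half-ball. We show that this estimate is false in general, and we prove a corrected one.

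\section{Introduction}

Pacard and Sicbaldi \cite{PS} constructed small extremal domains for the first Dirichlet eigenvalue by perturbing geodesic balls around a nondegenerate critical point of the scalar curvature. For compact manifolds, Delay and Sicbaldi \cite{DS} removed the nondegeneracy assumption. These results mirror the constructions of constant mean curvature spheres in \cite{Ye,PX}.

\medskip

Lamboley and Sicbaldi \cite{LS} treated domains that rest on the boundary of the manifold, in analogy with the free boundary surfaces of Fall \cite{Fall}. Balls are then replaced by half-balls, and the scalar curvature by the mean curvature of the boundary. Their proof, the only one we know, uses edge asymptotics for mixed problems, the analysis of a nonlocal operator from \cite{PS}, and second order expansions of the metric and of that operator. The purpose of this note is to give a proof that needs none of these. All references to \cite{LS} are to its arXiv version.

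\medskip

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n+1\ge 2$, with interior $\mathring M$ and boundary $\partial M\ne\emptyset$. A \emph{boundary domain} is a domain $\Om\subset\mathring M$ whose closure meets $\partial M$. We write $\Sigma=\partial\Om\cap\mathring M$, and $\nu$ is the outer unit normal. Let $\widetilde H^1_0(\Om)$ be the $H^1$-closure of the smooth functions supported in $\Om\cup\partial M$, and set
\[
\lambda_\Om=\min_{f\in\widetilde H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla f|^2}{\int_\Om f^2}.
\]
This is the first eigenvalue with Dirichlet condition on $\Sigma$ and Neumann condition on $\partial\Om\cap\partial M$.

\begin{Definition}\label{def}
A deformation of $\Om$ is a family $\Om_t=\xi_t(\Om)$, where $\xi_t$ is the flow of a $C^2$ vector field $V$ tangent to $\partial M$. The domain $\Om$ is extremal if $\frac{d}{dt}\lambda_{\Om_t}|_{t=0}=0$ for every deformation along which the volume is constant.
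\end{Definition}

We use Fermi coordinates. Let $N$ be the inner unit normal of $\partial M$, and let $E_1,\dots,E_n$ be a smooth orthonormal frame of $\partial M$ near a point $p_0$. For $p\in\partial M$ near $p_0$ and small $y=(y^0,y')$ with $y^0\ge0$, put
\[
\Psi_p(y)=\mathrm{Exp}^M_{z}\big(y^0N(z)\big),\qquad z=\mathrm{Exp}^{\partial M}_p\Big(\sum_i y^iE_i(p)\Big).
\]
Latin indices run from $1$ to $n$, and Greek indices from $0$ to $n$. The metric $g_p=\Psi_p^*g$ satisfies
\begin{equation}\label{fermi}
g_{00}=1,\quad g_{0i}=0,\quad g_{ij}(0)=\delta_{ij},\quad \partial_kg_{ij}(0)=0,\quad \partial_0g_{ij}=-2A_{ij}\ \text{ on }\{y^0=0\}.
\end{equation}
Here $A$ is the second fundamental form of $\partial M$, and $H=g^{ij}A_{ij}$ is the mean curvature. We denote by $B^+_\eps$ and $S^n_+$ the parts of the Euclidean ball of radius $\eps$ and of the unit sphere where $y^0>0$.

As in \cite[Section 3.1]{LS}, normal graphs over the boundary of $B^+_{g,\eps}(p)=\Psi_p(B^+_\eps)$ are taken in the chart. The graph of a function $w$ on $\overline{S^n_+}$ thus bounds the domain
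\begin{equation}\label{graph}
\Om(p,\eps+w)=\big\{\Psi_p(r\theta)\ :\ \theta\in S^n_+,\ 0<r<\eps+w(\theta)\big\}.
\end{equation}
Given $\alpha\in(0,1)$, we measure $w$ by
\[
\|w\|_*=\|w\|_{C^{1,\alpha}(\overline{S^n_+})}+\|\theta^0w\|_{C^{2,\alpha}(\overline{S^n_+})}.
\]
This norm controls the $C^{2,\alpha}$ norm on every compact subset of $S^n_+$.

\begin{Theorem}\label{main}
Let $p_0\in\partial M$ be a nondegenerate critical point of $H$, and let $\alpha\in(0,1)$. There are $\eps_0,c>0$ and, for each $\eps\in(0,\eps_0)$, a boundary domain $\Om_\eps$ such that:
\begin{itemize}
\item[(i)] $\Om_\eps$ has the same volume as the Euclidean half-ball $B_\eps^+$;
\item[(ii)] $\Om_\eps$ is extremal;
\item[(iii)] $\overline{\partial\Om_\eps\cap\mathring M}$ meets $\partial M$ orthogonally;
\item[(iv)] $\partial\Om_\eps\cap\mathring M$ is analytic when $M$ is analytic.
\end{itemize}
Moreover $\Om_\eps=\Om(p_\eps,\eps+w_\eps)$, with
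\begin{equation}\label{est}
\mathrm{dist}(p_\eps,p_0)\le c\,\eps,\qquad \|w_\eps-\eps^2w_*\|_*\le c\,\eps^3 .
\end{equation}
The function $w_*$ is independent of $\eps$, has finite norm, and vanishes if $A(p_0)=0$.
\end{Theorem}

This is \cite[Theorem 1.3]{LS} with one change. There, the second inequality in \eqref{est} reads $\|w_\eps\|_{C^{2,\alpha}}\le c\,\eps^3$, with the norm taken up to $\partial M$. \emph{We do not prove that inequality, because it is false in general.} The next result shows that neither the term of order $\eps^2$ nor the weight $\theta^0$ can be dropped, however the domains are constructed.

\begin{Proposition}\label{sharp}
Let $\Om_\eps=\Om(p_\eps,\eps+w_\eps)$, with $p_\eps\to p_0$ and $\sup|w_\eps|\to0$ as $\eps\to0$.
\begin{itemize}
\item[(a)] If (i) holds and $H(p_0)\neq0$, then $\liminf_{\eps\to0}\eps^{-2}\sup|w_\eps|>0$.
\item[(b)] If (ii) and (iii) hold and $A(p_0)\ne0$, then $w_\eps\notin C^{2,\alpha}(\overline{S^n_+})$ for small $\eps$. For $n=1$, the same is true at every nondegenerate critical point $p_0$ of $H$.
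\end{itemize}
\end{Proposition}

Both parts apply, for instance, at the vertex of the Euclidean domain $\{x^0\ge|x'|^2/2\}$, where $H=n-(1+\frac n2)|x'|^2+O(|x'|^4)$. Proposition \ref{sharp} is proved in the Appendix and is not used elsewhere.

\medskip

Let us describe the proof of Theorem \ref{main}. Section \ref{s2} contains a Rellich identity, from which it follows that $\Om$ is extremal if its first eigenfunction satisfies $|\nabla u|=1$ on $\Sigma$. In Section \ref{s3} we write this overdetermined problem as an explicit local equation for one function on the unit ball. We prescribe the eigenvalue instead of the volume, and we use Sobolev spaces in which reflection across $\partial M$ imposes no compatibility condition. In Section \ref{s4} the linearized equation turns out to be a Robin problem, and the implicit function theorem solves the equation up to a multiplier $a\in\R^n$. The same Rellich identity, applied to translations, shows that $a$ is to leading order a nonzero multiple of $\nabla H$. Since the tangential derivatives of the dilated metric are already of second order, this step needs only the unperturbed eigenfunction. The volume is adjusted at the end by a change of parameter.

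\medskip

Several of these ideas are borrowed. The dilation and the Lyapunov--Schmidt scheme come from \cite{Ye,PS}, and the use of Fermi coordinates and reflection from \cite{LS}. D\'avila, del Pino, Musso and Wheeler \cite{DPMW} reduce an overdetermined problem to a nonlinear Robin problem for a single unknown. Fall, Minlend and Weth \cite{FMW} also eliminate the unknown domain, using spaces with one extra weighted derivative. Both devices are related to Alinhac's good unknown \cite{Al}. Computing Lyapunov--Schmidt multipliers from an identity of Rellich--Pohozaev type \cite{Re} is a standard technique.

Apart from textbook facts, the proof of Theorem \ref{main} uses two classical results.
\begin{itemize}
\item[(R1)] (\cite{ADN}; \cite[Sections 2.4, 2.5]{Gr}) Let $B$ be the unit ball of $\R^{n+1}$, $1<q<\infty$ and $k\in\{0,1\}$. The map $\psi\mapsto\big(\Delta\psi-\psi,(\partial_r\psi+n\psi)|_{S^n}\big)$ is an isomorphism from $W^{k+2,q}(B)$ onto $W^{k,q}(B)\times W^{k+1-1/q,q}(S^n)$.
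\item[(R2)] (A special case of \cite{KN}) Let $g$ be analytic and let $\Sigma$ be a relatively open $C^2$ part of $\partial\Om$ lying in $\mathring M$. If $u\in C^2(\Om\cup\Sigma)$ solves $\Delta_gu+\lambda u=0$ in $\Om$, with $u=0$ and $|\nabla u|=1$ on $\Sigma$, then $\Sigma$ is analytic.
\end{itemize}

\section{A criterion for extremality}\label{s2}

In this section $\Om$ is a domain of the form \eqref{graph} with $w\in C^1(\overline{S^n_+})$, hence a Lipschitz domain. We assume that $u\in W^{2,q}(\Om)$, $q>n+1$, is a positive solution of
\begin{equation}\label{mixed}
\Delta_gu+\lambda u=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\Sigma,\qquad du(N)=0\ \text{ on }\partial\Om\cap\partial M .
\end{equation}
Then $u\in C^1(\overline\Om)\cap\widetilde H^1_0(\Om)$. Being positive, $u$ is a first eigenfunction, and $\lambda=\lambda_\Om$. Define the symmetric tensor
\[
T=\big(|\nabla u|^2-\lambda u^2+1\big)\,g-2\,du\otimes du .
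\]

\begin{Lemma}\label{rellich}
For every $C^1$ vector field $V$ on $\overline\Om$ tangent to $\partial M$,
\begin{equation}\label{R}
\frac12\int_\Om\langle T,\mathcal L_Vg\rangle=\int_\Sigma\big(1-|\nabla u|^2\big)\,g(V,\nu).
\end{equation}
\end{Lemma}

\begin{proof}
We have $T\in W^{1,q}$ and $\operatorname{div}T=-2(\Delta_gu+\lambda u)\,du=0$. The divergence theorem therefore turns the left side of \eqref{R} into $\int_{\partial\Om}T(V,\nu)$. On $\partial M$ the integrand vanishes, since $g(V,\nu)=du(\nu)=0$. On $\Sigma$ we have $u=0$ and $\nabla u=-|\nabla u|\,\nu$, so $T(V,\nu)=(1-|\nabla u|^2)\,g(V,\nu)$.
\end{proof}

\begin{Proposition}\label{hadamard}
For every deformation of $\Om$, the function $\lambda_t=\lambda_{\Om_t}$ is differentiable at $t=0$, and
\begin{equation}\label{had}
\lambda_0'\int_\Om u^2+\frac{d}{dt}\Big|_{t=0}\Vol\Om_t=\int_\Sigma\big(1-|\nabla u|^2\big)\,g(V,\nu).
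\end{equation}
In particular, $\Om$ is extremal if $|\nabla u|=1$ on $\Sigma$.
\end{Proposition}

\begin{proof}
Let $R_t$ be the Rayleigh quotient on $\Om$ of the metric $\xi_t^*g=g+t\mathcal L_Vg+o(t)$. Then $\lambda_t$ is the minimum of $R_t$ on the fixed space $\widetilde H^1_0(\Om)$. Let $u_t\ge0$ be a minimizer with the same $L^2(\Om,g)$ norm as $u$. Since $R_t/R_0\to1$ uniformly, $u_t$ is a minimizing family for $R_0$. Compactness of $H^1\subset L^2$ and simplicity of $\lambda_0$ give $u_t\to u$ in $H^1$. Consequently, both outer terms in
\[
R_t(u_t)-R_0(u_t)\le\lambda_t-\lambda_0\le R_t(u)-R_0(u)
\]
equal $t\,\partial_tR_t(u)|_{t=0}+o(t)$, and $\lambda_0'=\partial_tR_t(u)|_{t=0}$. The left side of \eqref{had} is thus the derivative at $t=0$ of
\[
\int_\Om\big(|du|^2_{\xi_t^*g}-\lambda u^2+1\big)\,\mathrm{dvol}_{\xi_t^*g}.
\]
This derivative is $\frac12\int_\Om\langle T,\mathcal L_Vg\rangle$, and Lemma \ref{rellich} applies.
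\end{proof}

\section{Analysis of the problem}\label{s3}

\subsection{Notation and function spaces}

Let $B$ be the unit ball of $\R^{n+1}$, $B^+=B_1^+$ and $r=|x|$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $B$, and let $\phi=\phi(r)$ be the eigenfunction with $\phi'(1)=-1$. It extends to a smooth radial solution of $\Delta\phi+\lambda_1\phi=0$ on $\R^{n+1}$. From $(r^n\phi')'=-\lambda_1r^n\phi$ we get
\[
\phi'<0\ \text{ on }(0,1],\qquad \phi''(1)=n .
\]

Put $q=(n+1)/(1-\alpha)$. For $k=0,1,2$ consider the Banach spaces
\[
X^k=\big\{f\in W^{k,q}(B)\ :\ x^0f\in W^{k+1,q}(B)\big\},
\]
and let $Y$ be the space of traces on $S^n$ of elements of $X^1$, with the quotient norm. A subscript $e$ denotes the subspace of functions that are even in $x^0$. Each $\partial_\mu$ is bounded from $X^{k+1}$ to $X^k$, and Morrey's inequality gives
\begin{equation}\label{morrey}
\|f\|_{C^{1,\alpha}(\overline B)}+\|x^0f\|_{C^{2,\alpha}(\overline B)}\le C\|f\|_{X^2}.
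\end{equation}

A function $f$ lies in $X^1$ exactly when $f$ and $x^0Df$ lie in $W^{1,q}$. In particular $|x^0|\in X^1$. Since $q>n+1$, the space $W^{1,q}$ is a Banach algebra on which composition with a smooth function $Q$, of any number of variables, is a smooth operator. The same is then true of $X^1$, because $x^0D(Q(f))=Q'(f)\,x^0Df$.

\subsection{One equation for the domain and the eigenfunction}

Extend $(M,g)$ slightly across $\partial M$, so that $g_p(y)$ is smooth in $(p,y)$ near $(p_0,0)$. For small $s\in\R$, define a Lipschitz metric $G$ on $\{|y|<2\}$ by
\[
G_{\mu\sigma}(y)=(g_p)_{\mu\sigma}\big(s|y^0|,sy'\big).
\]
It is Euclidean for $s=0$. Since $G_{0i}=0$, it is invariant under the reflection $y^0\mapsto-y^0$. For $s>0$ and $y^0\ge0$, it is the metric $s^{-2}g$ in its Fermi chart $y\mapsto\Psi_p(sy)$. Replacing $g$ by $s^{-2}g$ does not affect extremality.

To a small $\psi\in X^2_e$ we associate a map, a function and a metric on $\overline B$:
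\begin{equation}\label{ansatz}
\Phi(x)=(1+\psi(x))\,x,\qquad U=\phi+(1+r\phi')\,\psi,\qquad h=\Phi^*G .
\end{equation}
The domain will be $\Phi(B^+)$ and the eigenfunction $U\circ\Phi^{-1}$. The factor $1+r\phi'$ vanishes on $S^n$, so the Dirichlet condition is automatic. The two remaining conditions are the components of
\[
F(s,p,\psi)=\Big(\partial_\mu\big(\sqrt{|h|}\,h^{\mu\sigma}\partial_\sigma U\big)+\lambda_1\sqrt{|h|}\,U,\ \ \tfrac12\big(1-h^{\mu\sigma}\partial_\mu U\,\partial_\sigma U\big)\big|_{S^n}\Big),
\]
where $|h|=\det(h_{\mu\sigma})$. Because $|\Phi^0|=(1+\psi)|x^0|$, the quantities $h_{\mu\sigma}$, $U$ and $\partial_\mu U$ are smooth functions of $s$, $p$, $x$, $|x^0|$, $\psi$ and $D\psi$. They therefore depend smoothly on $(s,p,\psi)$ as elements of $X^1$. Both $h$ and $U$ are invariant under the reflection. Hence $F$ is a smooth map from a neighborhood of $(0,p_0,0)$ in $\R\times\partial M\times X^2_e$ to $X^0_e\times Y_e$, and $F(0,p,0)=0$ for all $p$.

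\begin{Lemma}\label{back}
Let $s>0$ and $\psi\in X_e^2$ be small, and suppose that $F(s,p,\psi)=(0,\eta)$. Then
\[
D=\Phi(B^+)=\{r\theta\ :\ \theta\in S^n_+,\ 0<r<1+\psi(\theta)\},
\]
and $u=U\circ\Phi^{-1}\in W^{2,q}(D)$ is a positive solution of \eqref{mixed} in $(D,G)$ with $\lambda=\lambda_1$. On $\Sigma=\Phi(S^n_+)$ it satisfies
\[
1-|\nabla u|^2(\Phi(\theta))=2\eta(\theta).
\]
The hypersurface $\overline\Sigma$ is orthogonal to $\{y^0=0\}$. Finally, $\Sigma$ and $u$ are locally $C^{2,\alpha}$ in $\overline D\cap\{y^0>0\}$.
\end{Lemma}

\begin{proof}
The map $\Phi$ is $C^1$-close to the identity and preserves each ray from the origin. It is thus a diffeomorphism onto its image, and $D$ is as stated. Since $\Phi\in W^{2,q}$, also $\Phi^{-1}$ and $u$ are in $W^{2,q}$. The two components of $F$ give the equation and the value of $|\nabla u|$. We have $|1+r\phi'|\le C\phi$ on $\overline B$, so $U>0$ in $B$ for small $\psi$.

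On $\Phi(\overline B)$ the function $u$ is $C^1$ and even, so $\partial_0u=0$ where $y^0=0$. This is the Neumann condition. It also gives the orthogonality, because $\nabla u$ is a nonzero normal vector along $\overline\Sigma$. The last assertion follows from \eqref{morrey}.
\end{proof}

\section{Solving the problem}\label{s4}

\subsection{The linearized operator}

\begin{Lemma}
The differential $L=\partial_\psi F(0,p,0)$ is
\[
L\psi=\big(\Delta\psi+\lambda_1\psi,\ (\partial_r\psi+n\psi)|_{S^n}\big).
\]
\end{Lemma}

\begin{proof}
Both sides are differential operators with smooth coefficients, so we may take $\psi$ smooth on $\R^{n+1}$. Insert $t\psi$ in \eqref{ansatz}, with $s=0$. Taylor's formula gives $U=(\phi+t\psi)\circ\Phi+O(t^2)$ in $C^2(\overline B)$, and $h$ is the pull-back of the Euclidean metric. Hence $\Delta_hU+\lambda_1U=t(\Delta\psi+\lambda_1\psi)+O(t^2)$. On $S^n$,
\[
|dU|_h^2=\big(\phi'(1+t\psi)\big)^2+2t\,\phi'(1)\,\partial_r\psi+O(t^2)=1-2t\,(n\psi+\partial_r\psi)+O(t^2).\qedhere
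\]
\end{proof}

Let $K$ be the span of $\partial_1\phi,\dots,\partial_n\phi$, and let $K^\perp$ be its $L^2$-orthogonal complement in $X^2_e$. We write points of $S^n$ as $\theta=(\theta^0,\theta')$.

\begin{Proposition}\label{iso}
The map $(\psi,a)\mapsto L\psi-(0,a\cdot\theta')$ is an isomorphism from $K^\perp\times\R^n$ onto $X^0_e\times Y_e$.
\end{Proposition}

\begin{proof}
{\bf Step 1: $L$ is Fredholm of index zero.} Let $L_*$ be the operator in (R1). Given $(f,\eta)\in X^0_e\times Y_e$, the equation $L_*\psi=(f,\eta)$ has a unique solution in $W^{2,q}$, and it is even. Moreover
\[
L_*(x^0\psi)=\big(x^0f+2\partial_0\psi,\ x^0\eta+x^0\psi\big)\in W^{1,q}(B)\times W^{2-1/q,q}(S^n),
\]
so $x^0\psi\in W^{3,q}$ by (R1). Thus $L_*:X^2_e\to X^0_e\times Y_e$ is an isomorphism. The difference $(L-L_*)\psi=((\lambda_1+1)\psi,0)$ is compact, because $W^{1,q}\subset X^0$.

\medskip

{\bf Step 2: $\ker L=K$.} Let $L\psi=0$, and let $f(r)$ be the coefficient in $\psi$ of a spherical harmonic of degree $\ell$. Then $f$ is bounded and
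\[
f''+\frac nrf'+\Big(\lambda_1-\frac{\ell(\ell+n-1)}{r^2}\Big)f=0,\qquad f'(1)+nf(1)=0 .
\]
The bounded solutions of this differential equation are the multiples of one solution, which behaves like $r^\ell$ at $0$.

For $\ell=0$ they are the multiples of $\phi$, which violates the boundary condition. For $\ell=1$ they are the multiples of $\zeta=-\phi'$, which satisfies it. This gives the functions $\partial_\mu\phi$, and evenness excludes $\partial_0\phi$.

Let $\ell\ge2$ and $f\not\equiv0$, say $f>0$ near $0$. The Wronskian $W=r^n(f'\zeta-f\zeta')$ satisfies
\[
W(0)=0,\qquad W'=\big(\ell(\ell+n-1)-n\big)\,r^{n-2}f\zeta .
\]
As long as $f>0$, both $W$ and $f/\zeta$ increase. Hence $f>0$ on $(0,1]$ and $W(1)>0$. But the boundary conditions for $f$ and $\zeta$ give $W(1)=0$, a contradiction.

\medskip

{\bf Step 3: conclusion.} By the first two steps, the map in the statement is Fredholm of index zero, so it suffices to prove injectivity. Suppose that $L\psi=(0,a\cdot\theta')$. The function $Z=\sum a_k\partial_k\phi$ satisfies $LZ=0$ and equals $-a\cdot\theta'$ on $S^n$. Green's formula gives
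\[
0=\int_B(Z\Delta\psi-\psi\Delta Z)=\int_{S^n}Z\,(\partial_r\psi+n\psi)=-\int_{S^n}(a\cdot\theta')^2 .
\]
So $a=0$, and $\psi\in K\cap K^\perp=\{0\}$.
\end{proof}

\subsection{The multiplier and the mean curvature of $\partial M$}

By Proposition \ref{iso} and the implicit function theorem, there are smooth maps $\psi(s,p)\in K^\perp$ and $a(s,p)\in\R^n$, defined near $(0,p_0)$, such that
\begin{equation}\label{LSr}
F\big(s,p,\psi(s,p)\big)=\big(0,\ a(s,p)\cdot\theta'\big),\qquad \psi(0,p)=0,\quad a(0,p)=0 .
\end{equation}

\begin{Proposition}\label{mult}
There is a constant $C_n>0$ such that, as $s\to0^+$ and uniformly for $p$ near $p_0$,
\[
a_k(s,p)=-C_n\,s^2\,dH_p(E_k)+O(s^3),\qquad k=1,\dots,n .
\]
\end{Proposition}

\begin{proof}
We apply \eqref{R} to the solution $u$ in $(D,G)$ given by Lemma \ref{back}, with $V=\partial_k$. Recall that $\psi=O(s)$ in $C^1(\overline B)$. The right side of \eqref{R} is therefore
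\begin{equation}\label{right}
2\int_{S^n_+}(a\cdot\theta')\,\theta^k+O(s|a|)=2\gamma\,a_k+O(s|a|),\qquad \gamma=\int_{S^n_+}(\theta^1)^2 .
\end{equation}

On the left side, $\mathcal L_VG=\partial_kG$. By \eqref{fermi}, its only nonzero entries in $D$ are
\[
\partial_kG_{ij}(y)=s\,(\partial_kg_{ij})(sy)=s^2\sum_\mu y^\mu\,\partial_\mu\partial_kg_{ij}(0)+O(s^3).
\]
They are $O(s^2)$. Up to an error $O(s^3)$, we may thus replace $D$ by $B^+$, the metric in the integral by the Euclidean one, and $T$ by
\[
T_0=\big(\phi'^2-\lambda_1\phi^2+1\big)\,I-2\,d\phi\otimes d\phi .
\]
The entries $T_0^{ij}$ are invariant under $y'\mapsto-y'$, so only $\mu=0$ contributes. By symmetry, $\int_{B^+}y^0\,T_0^{ij}=m\,\delta_{ij}$ for a constant $m$. Differentiating $-2H=g^{ij}\partial_0g_{ij}$ along $\partial M$ gives $\sum_i\partial_k\partial_0g_{ii}(0)=-2\,dH_p(E_k)$. So the left side of \eqref{R} is
\begin{equation}\label{left}
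-m\,s^2\,dH_p(E_k)+O(s^3).
\end{equation}

To find $m$, apply \eqref{R} to $\phi$ on the Euclidean half-ball, with $V=y^0y^1\partial_1$. It reads $\int_{B^+}(y^0T_0^{11}+y^1T_0^{01})=0$, whence
\[
m=2\int_{B^+}y^0\,(y^1)^2\,\frac{\phi'^2}{r^2}>0 .
\]
Equating \eqref{right} and \eqref{left} for all $k$ gives first $a=O(s^2)$, and then the claim with $C_n=m/(2\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The map $a$ is smooth, so by Proposition \ref{mult} the quotient $b=a/s^2$ extends smoothly to $s=0$, with $b_k(0,p)=-C_n\,dH_p(E_k)$. As $p_0$ is a nondegenerate critical point of $H$, we have $b(0,p_0)=0$ and $\partial_pb(0,p_0)$ is invertible. The implicit function theorem gives a smooth curve $p(s)$ with $p(0)=p_0$ and $a(s,p(s))=0$.

Put $\psi_s=\psi(s,p(s))$, so that $F(s,p(s),\psi_s)=0$. For small $s>0$ consider the domain $\Om\big(p(s),s(1+\psi_s)\big)$. By Lemma \ref{back}, its first eigenfunction satisfies $|\nabla u|=1$ on $\Sigma$ in the metric $s^{-2}g$. Proposition \ref{hadamard} then gives (ii). Lemma \ref{back} also gives (iii) and, together with (R2), (iv).

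The volume of this domain equals the Euclidean volume $|B^+_\eps|$, where
\[
\eps=s\,\Big(\frac1{|B^+|}\int_{B^+}\sqrt{|h|}\,dx\Big)^{1/(n+1)} .
\]
This is a smooth function of $s$ near $0$, and $\eps=s+O(s^2)$. We invert it and call the resulting domain $\Om_\eps$, so that (i) holds. Its center $p_\eps=p(s)$ is at distance $O(\eps)$ from $p_0$, and $w_\eps$ is the restriction to $\overline{S^n_+}$ of
\[
s-\eps+s\,\psi_s .
\]
This expression is a smooth function of $\eps$ with values in $X^2$, and it is $O(\eps^2)$. Taylor's formula and \eqref{morrey} yield \eqref{est}.

Finally, suppose that $A(p_0)=0$. By \eqref{fermi}, $\partial_sG=0$ at $(s,p)=(0,p_0)$, so $\partial_sF(0,p_0,0)=0$. Differentiating \eqref{LSr} and using Proposition \ref{iso}, we get $\partial_s\psi(0,p_0)=0$. Since $\psi(0,\cdot)=0$, it follows that $\psi_s=O(s^2)$. Then $h=I+O(s^2)$ and $\eps=s+O(s^3)$, so $w_*=0$. \qed

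\section{Appendix: proof of Proposition \ref{sharp}}

\subsection{The order of the perturbation}

By \eqref{fermi}, $\sqrt{|g_p|}=1-H(p)\,y^0+O(|y|^2)$. Hence
\[
\Vol B^+_{g,\eps}(p_\eps)=|B_\eps^+|-\eps^{n+2}\big(H(p_0)+o(1)\big)\int_{B^+}y^0 .
\]
If $\sup|w_\eps|\le\eps$, the volumes of $\Om_\eps$ and $B^+_{g,\eps}(p_\eps)$ differ by at most $C\eps^n\sup|w_\eps|$. Together with (i), this proves (a). \qed

\medskip

This agrees with \cite[Proposition 4.4]{LS}, where the perturbation has order $\eps$ after dilation, hence order $\eps^2$ before it.

\subsection{The regularity at the edge}

Suppose that $\Om=\Om_\eps$ satisfies (ii) and (iii), and that $w_\eps\in C^{2,\alpha}(\overline{S^n_+})$. We claim that
\begin{equation}\label{obstr}
A(\nu,\nu)=0\quad\text{on }\Gamma=\overline\Sigma\cap\partial M .
\end{equation}

{\bf Step 1: the first eigenfunction $u$ is $C^{2,\alpha}$ on $\overline\Om$} (compare \cite[Proposition 2.4]{LS}). Reflect $\Om$, $g$ and $u$ evenly in the Fermi chart. By (iii), the normal derivative of $w_\eps$ vanishes on $\partial S^n_+$, so the doubled domain is of class $C^{2,\alpha}$. On it, $u$ is a Dirichlet eigenfunction of a Lipschitz metric. Thus $u\in W^{2,q}$ for all finite $q$, by the $L^q$ theory \cite[Chapters 8, 9]{GT}.

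In nondivergence form, all coefficients of the equation are Lipschitz except that of $\partial_0u$, which may jump across $\{y^0=0\}$. But $\partial_0u$ is $C^{0,\alpha}$ and vanishes there, so this term is $C^{0,\alpha}$ too. Schauder theory \cite[Chapter 6]{GT} gives $u\in C^{2,\alpha}$.

\medskip

{\bf Step 2: $|\nabla u|$ is a nonzero constant on $\Sigma$.} Let $\beta$ be a smooth $(n-1)$-form with compact support in the part $\{y^0>0\}$ of the chart. Define $V$ by $\iota_V\mathrm{dvol}_g=d\beta$. Its flow preserves volume and fixes $\partial M$. By (ii), \eqref{had} and Stokes' theorem,
\[
0=\int_\Sigma\big(1-|\nabla u|^2\big)\,d\beta=\int_\Sigma d\big(|\nabla u|^2\big)\wedge\beta .
\]
As $\beta$ is arbitrary and $\Sigma$ is connected, $|\nabla u|$ is constant on $\Sigma$. It is not zero, by Hopf's lemma.

\medskip

{\bf Step 3: conclusion.} Along $\Gamma$ the vector $\partial_0$ is tangent to $\overline\Sigma$, by (iii). The Neumann condition gives $\partial_0u=\partial_0\partial_iu=0$ there. Hence, on $\Gamma$,
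\[
0=\partial_0|\nabla u|^2=(\partial_0g^{ij})\,\partial_iu\,\partial_ju=2\,|\nabla u|^2A(\nu,\nu),
\]
which is \eqref{obstr}.

Maximizing linear functions of $y'$ on $\Gamma$ shows that, in the chart, every nonzero covector of $\R^n$ is conormal to $\Gamma$ at some point. Also, $\Gamma$ shrinks to $p_0$ as $\eps\to0$. So if \eqref{obstr} holds along a sequence $\eps\to0$, then $A(p_0)=0$.

If $n=1$, then \eqref{obstr} says that $H$ vanishes at both points of $\Gamma$. Along a sequence $\eps\to0$ this would make $p_0$ a non-isolated zero of $H$. In one variable, that is impossible at a nondegenerate critical point. This proves (b). \qed

\medskip

Step 3 also shows where the H\"older setting of \cite{LS} breaks down. The range of the linearized operator in \cite[Proposition 4.2]{LS} consists of functions satisfying a Neumann condition on $\partial S^n_+$. The nonlinear operator does not take its values in that space, because $\partial_0|\nabla u|^2=2A(\nabla u,\nabla u)$ on $\Gamma$. Our space $Y_e$ imposes no such condition.

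\end{document}
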